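\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Gab}{G^{ab}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\T}{^{\mathsf T}}

\title[Interlace polynomial and colorings]{The Interlace Polynomial as a Signed Count of Colorings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arratia, Bollob\'as and Sorkin defined the interlace polynomial of a graph by a reduction on an edge, and proved that the result does not depend on the edges chosen. We give a short proof of their theorem, modeled on the usual argument for the chromatic polynomial. Color the vertices with even subsets of a $(2k+1)$-element set, and give an edge the sign $-1$ when the colors of its ends have odd intersection. A weighted count of these colorings obeys the reduction, and so determines the polynomial's value at $2^k+1$. The proof uses no matrices, no ranks, and no identities between iterated pivots.
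\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
The interlace polynomial grew out of a problem of counting Euler circuits. Arratia, Bollob\'as and Sorkin \cite{ABS} defined it for every simple graph by two rules: the edgeless graph $E_n$ on $n$ vertices has polynomial $x^n$, and
\[
q(G)=q(G-a)+q(\Gab-b)
\]
for each edge $ab$, where $\Gab$ is the ``pivot'' of $G$ on $ab$. Their main theorem \cite[Theorem~12]{ABS} says that these rules are consistent.

For the deletion--contraction rule of the chromatic polynomial, consistency has a familiar explanation. The number of proper $k$-colorings obeys the rule and involves no choices, and a polynomial is determined by infinitely many of its values. Our purpose is to give the same explanation for the interlace polynomial.

\subsection{Looking backward}
The proof in \cite{ABS} compares different orders of reduction. It rests on an identity for three successive pivots, checked there by computer on two graphs of order~11.

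The later proofs known to us go through the expansion
\begin{equation}\label{eq:nullity}
q(G;x)=\sum_{S\subseteq V(G)}(x-1)^{\nu(S)},
\end{equation}
where $\nu(S)$ is the nullity over $\FF$ of the adjacency matrix of $G[S]$, or through its counterpart for Bouchet's isotropic systems \cite{Bou}. The expansion is due to Aigner and van der Holst \cite{AvdH} and, independently, to Arratia, Bollob\'as and Sorkin \cite{ABS2}. The argument of \cite{ABS2} obtains two rank identities by row and column operations on a block matrix, and then matches terms according to $S\cap\{a,b\}$.

The simplest earlier proof we know is that of Brijder and Hoogeboom \cite{BH}, which has three ingredients. Up to a swap of labels, the graph pivot is a principal pivot transform of the adjacency matrix, as Glantz and Pelillo \cite{GP} observed; this transform is a partial inverse; and consequently it permutes the nullities of the principal submatrices. Morse \cite{Mor} surveys these developments.

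\subsection{Looking sideways}
Our sum over colorings is the partition function of a spin model, in the sense of de la Harpe and Jones \cite{HJ}, with weights on the spins and a Hadamard matrix as the interaction. It is known that a pivot corresponds to Hadamard transforms at the two ends of the edge; see Van den Nest and De Moor \cite{VD}, and Riera, Danielsen and Parker \cite{RDP}. Riera and Parker \cite{RP} interpreted the interlace polynomial through the spectra of a quadratic Boolean function under such transforms. Their work is the closest in spirit to ours. Colorings and sums over nullities also meet, for a different invariant, in the work of Fomichev and Karev \cite{FK}.

\subsection{The present proof}
We choose a weight on the colors that is fixed by the normalized Hadamard transform. The reduction then holds \emph{separately for each coloring of the vertices other than $a$ and $b$}, and checking it is a matter of summing over the color of~$a$. No matrix is transformed, no dimensions are compared, and no labels are swapped. The linear algebra of the earlier proofs is replaced by a single sign-reversing involution, at the small cost of recovering a polynomial from its values. We know of no earlier proof along these lines.

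\subsection{Outline}
Section~\ref{sec:pivot} recalls the pivot, Section~\ref{sec:colorings} defines the coloring sum, and Section~\ref{sec:poly} proves the theorem. These sections rely on no outside result. Section~\ref{sec:nullity}, which is not needed for the proof, derives \eqref{eq:nullity} and the known value of $q(G;-1)$ from the coloring sum. Section~\ref{sec:open} raises two questions.

\section{The pivot operator}
\label{sec:pivot}

All graphs are finite and simple. To \emph{toggle} a pair of distinct vertices is to change it from an edge to a non-edge, or the reverse.

\begin{definition}[Pivot \cite{ABS}]
\label{def:pivot}
Let $ab$ be an edge of $G$, and let $A$ and $B$ be the sets of neighbors of $a$ and of $b$ outside $\{a,b\}$. The graph $\Gab$ results from $G$ by toggling every pair whose members lie in two different sets among $A\setminus B$, $B\setminus A$ and $A\cap B$.
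\end{definition}

In particular, the edges at $a$ and at $b$ do not change. We use a standard restatement of the definition.

\begin{remark}
\label{rem:toggle}
$\Gab$ results from $G$ by toggling $uv$ once for each ordered pair $(u,v)\in A\times B$ with $u\ne v$.
\end{remark}

\begin{proof}
This toggles $uv$ twice if $u,v\in A\cap B$, once if $u$ and $v$ lie in two different sets among the three, and otherwise not at all.
\end{proof}

\section{Signed colorings}
\label{sec:colorings}

Fix an integer $k\ge0$ and put $\lambda=2^k$. A \emph{color} is a subset of $\{1,\dots,2k+1\}$ of even size. There are $\lambda^2$ colors, and they form a group under symmetric difference, which we write as~$+$. For colors $s$ and $t$ let $\chi(s,t)=(-1)^{|s\cap t|}$. Then
\begin{equation}\label{eq:chi}
\chi(s,t)=\chi(t,s),\qquad
\chi(s,t+t')=\chi(s,t)\,\chi(s,t'),\qquad
\chi(s,s)=1 .
\end{equation}
We write $[P]$ for $1$ if the statement $P$ holds and for $0$ if it does not.

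\begin{definition}[Coloring sum]
Give the color $s$ the weight $w(s)=\lambda^{-1}+[s=\emptyset]$, and let
\[
Z_\lambda(G)=\sum_{c}\ \prod_{v\in V(G)}w(c_v)\prod_{uv\in E(G)}\chi(c_u,c_v),
\]
where $c$ runs over all assignments $v\mapsto c_v$ of colors to the vertices.
\end{definition}

\begin{example}
For $\lambda=2$ the empty color has weight $3/2$, and the other three colors have weight $1/2$. An edge is negative just when its ends have different nonempty colors. So $K_2$ has six negative colorings, and $Z_2(K_2)=3^2-2\cdot6\cdot\frac14=6$. This is the value of $q(K_2)=2x$ at $x=3$.
\end{example}

Only one fact about the weights is needed.

\begin{lemma}
\label{lem:sum}
For every color $t$,
\[
\sum_s w(s)\,\chi(s,t)\;=\;1+\lambda\,[t=\emptyset]\;=\;\lambda\,w(t).
\]
\end{lemma}

\begin{proof}
The left side is $1+\lambda^{-1}\sum_s\chi(s,t)$. If $t=\emptyset$, the last sum is $\lambda^2$. Otherwise choose $i\in t$ and $j\in\{1,\dots,2k+1\}\setminus t$, which is possible because $|t|$ is even. The involution $s\mapsto s+\{i,j\}$ reverses the sign of $\chi(s,t)$, so the sum is~$0$. The second equality is the definition of~$w$.
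\end{proof}

\section{The interlace polynomial}
\label{sec:poly}

\subsection{Well-definedness}

\begin{theorem}[Arratia, Bollob\'as and Sorkin]
\label{thm:main}
Exactly one map $q$ from finite simple graphs to $\ZZ[x]$ satisfies both
\begin{itemize}
\item[(i)] $q(G)=q(G-a)+q(\Gab-b)$ whenever $a$ and $b$ are adjacent in $G$, and
\item[(ii)] $q(E_n)=x^n$ for all $n\ge 0$.
\end{itemize}
\end{theorem}

We first check that the coloring sum obeys the same rules, with $x=\lambda+1$.

\begin{lemma}
\label{lem:reduction}
For each $\lambda=2^k$,
\begin{itemize}
\item[(i)] $Z_\lambda(G)=Z_\lambda(G-a)+Z_\lambda(\Gab-b)$ whenever $a$ and $b$ are adjacent in $G$, and
\item[(ii)] $Z_\lambda(E_n)=(\lambda+1)^n$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum} with $t=\emptyset$, the weights add up to $\lambda+1$. This gives~(ii).

For (i), fix a coloring $c$ of $G-a-b$, and let $W$ be its term in $Z_\lambda(G-a-b)$. We compare what the extensions of $c$ contribute to the three sums. With $A$ and $B$ as in Definition~\ref{def:pivot}, put $\alpha=\sum_{u\in A}c_u$ and $\beta=\sum_{v\in B}c_v$. Write $s$ for the color of $a$ and $t$ for the color of~$b$.

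By \eqref{eq:chi} and Lemma~\ref{lem:sum}, the contribution to $Z_\lambda(G)$ is
\begin{align}
W\sum_t w(t)\chi(t,\beta)\sum_s w(s)\chi(s,t+\alpha)
&=W\sum_t w(t)\chi(t,\beta)\bigl(1+\lambda\,[t=\alpha]\bigr)\notag\\
&=W\sum_t w(t)\chi(t,\beta)\;+\;W\chi(\alpha,\beta)\,\lambda w(\alpha).
\label{eq:split}
\end{align}
The first term of \eqref{eq:split} is the contribution to $Z_\lambda(G-a)$.

Toggling a pair $uv$ multiplies $W$ by the sign $\chi(c_u,c_v)$. So by Remark~\ref{rem:toggle} the pivot multiplies $W$ by
\[
\prod_{(u,v)\in A\times B}\chi(c_u,c_v)=\chi(\alpha,\beta),
\]
the factors with $u=v$ being equal to~$1$. The contribution to $Z_\lambda(\Gab-b)$ is therefore $W\chi(\alpha,\beta)\sum_s w(s)\chi(s,\alpha)$, which by Lemma~\ref{lem:sum} is the second term of \eqref{eq:split}. Summing over $c$ gives~(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply rule (i) repeatedly to $G$, choosing $a$ and $b$ arbitrarily each time, until only edgeless graphs remain; then apply rule~(ii). The process ends, since each step lowers the order, and it yields some $p\in\ZZ[x]$. By Lemma~\ref{lem:reduction}, $p(\lambda+1)=Z_\lambda(G)$ for $\lambda=1,2,4,\dots$. These infinitely many values do not depend on the choices made, so neither does~$p$.

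Define $q(G)=p$. Then (ii) holds, and (i) holds because any ordered pair of adjacent vertices may be chosen first. Any map satisfying (i) and (ii) must take the value $p$ at $G$, so $q$ is unique.
\end{proof}

\subsection{Simple properties}
The proof also says what the polynomial counts.

\begin{corollary}
\label{cor:count}
For every graph $G$ and every $k\ge0$, $q(G;2^k+1)=Z_{2^k}(G)$.
\end{corollary}

The next two remarks are from \cite{ABS}.

\begin{remark}
Theorem~\ref{thm:main} remains true when the powers $x^n$ are replaced by independent indeterminates~$x_n$.
\end{remark}

\begin{proof}
For existence, compose $q$ with the $\ZZ$-linear map $x^n\mapsto x_n$. Uniqueness follows as before.
\end{proof}

\begin{remark}
\label{rem:two}
The polynomial $q$ is multiplicative over disjoint unions, and $q(G;2)=2^n$ if $G$ has $n$ vertices.
\end{remark}

\begin{proof}
Each $Z_\lambda$ is multiplicative. For $\lambda=1$ the only color is $\emptyset$, and its weight is~$2$.
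\end{proof}

\section{Colorings and nullities}
\label{sec:nullity}

To connect the coloring sum with the earlier work, we introduce coordinates. For $1\le i\le k$ consider the colors $e_i=\{2i-1,2i\}$ and $f_i=\{2i,2i+1,\dots,2k+1\}$. We have $\chi(e_i,e_j)=\chi(f_i,f_j)=1$ and $\chi(e_i,f_j)=(-1)^{[i=j]}$. Hence these $2k$ colors are independent over $\FF$, and form a basis. Write $c_v=\sum_i\bigl(y_i(v)e_i+z_i(v)f_i\bigr)$ with $y_i,z_i\in\FF^{V(G)}$. If $M$ is the adjacency matrix of $G$ over $\FF$, then
\begin{equation}\label{eq:coords}
\prod_{uv\in E(G)}\chi(c_u,c_v)=\prod_{i=1}^k(-1)^{y_i\T Mz_i}.
\end{equation}

\begin{proposition}[\cite{AvdH,ABS2}]
The expansion \eqref{eq:nullity} holds for every graph $G$.
\end{proposition}

\begin{proof}
In $Z_\lambda(G)$, multiply out $\prod_v(\lambda^{-1}+[c_v=\emptyset])$, and let $S$ be the set of vertices at which $\lambda^{-1}$ is taken. The other vertices have the empty color, so the edges meeting them are positive. Applying \eqref{eq:coords} to $G[S]$, whose adjacency matrix we call $M_S$, gives
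\[
Z_\lambda(G)=\sum_S\lambda^{-|S|}\Bigl(\sum_{y,z\in\FF^S}(-1)^{y\T M_Sz}\Bigr)^k=\sum_S\lambda^{\nu(S)},
\]
since the sum over $y$ is $2^{|S|}[M_Sz=0]$. By Corollary~\ref{cor:count}, the two sides of \eqref{eq:nullity} agree at infinitely many points.
\end{proof}

The proofs of Lemmas \ref{lem:sum} and \ref{lem:reduction} use nothing about $\lambda$ except that $\lambda^2$ is the number of colors. They therefore apply to $\lambda=-2^k$ as well, and show that $q(G;1-2^k)=Z_{-2^k}(G)$. The case $k=1$ gives the evaluation by which Balister, Bollob\'as, Cutler and Pebody settled a conjecture of Arratia, Bollob\'as and Sorkin.

\begin{proposition}[\cite{BBCP}]
If $G$ has $n$ vertices and $M+I$ has nullity $d$ over $\FF$, then $q(G;-1)=(-1)^n(-2)^d$.
\end{proposition}

\begin{proof}
For $\lambda=-2$ the color $ye_1+zf_1$ has weight $\frac12(-1)^{y+z+yz}$. Writing $\one$ for the all-ones vector, we get from \eqref{eq:coords} that
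\[
q(G;-1)=2^{-n}\sum_{y,z\in\FF^{V(G)}}(-1)^{y\T((M+I)z+\one)+\one\T z}
=\sum_{z:\,(M+I)z=\one}(-1)^{\one\T z}.
\]
Every $u$ in the kernel of $M+I$ satisfies $\one\T u=u\T(M+I)u=0$. As $M+I$ is symmetric, it follows that $(M+I)z=\one$ is solvable; this is the usual proof of Sutner's all-ones theorem \cite{Sut}. It also follows that all $2^d$ solutions have the same sign, so $q(G;-1)=\pm2^d$. Finally, by Remark~\ref{rem:two},
\[
q(G;-1)\equiv q(G;2)=2^n\equiv(-1)^n(-2)^d\pmod 3,
\]
which determines the sign.
\end{proof}

\section{Open problems}
\label{sec:open}

For $x=1\pm2^k$, we have expressed $q(G;x)$ as the partition function of a spin model with finitely many weighted spins. We have not determined whether this is possible for any other~$x$.

The source paper \cite{ABS} ends by asking for elementary combinatorial interpretations of $q(G)$ for general graphs. Corollary~\ref{cor:count} supplies one at infinitely many points, but its terms have both signs, whereas the reduction shows that the coefficients of $q(G)$ are nonnegative. Can this nonnegativity be seen directly from the colorings?

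\end{document}
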